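\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title{A short proof of the size estimates for fat inclusions in a Reissner--Mindlin plate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.} Morassi, Rosset and Vessella proved that one static test determines, up to constant factors, the area of a fat inclusion in an isotropic Reissner--Mindlin plate with Lipschitz boundary. We give a short constructive proof of their theorem, with the same dependence of the constants on the data. One choice of test function shows that the energy cannot concentrate at the boundary. The three spheres inequality is obtained directly for the strains, from an integration by parts for the Cauchy--Riemann operator. No unique continuation theorem is assumed, and no Rellich estimate is needed.

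\medskip
\noindent\textbf{Mathematics Subject Classification:} 35R30, 35B60, 74K20.

\medskip
\noindent\textbf{Key words:} size estimates, Reissner--Mindlin plates, propagation of smallness, Cauchy--Riemann operator.

\section{Introduction}

A static test on a plate consists in loading its edge and recording the work done by the load. If the plate hides a region $D$ of a different material, the work $W$ differs from the work $W_0$ recorded on a sound specimen. Size estimates turn this difference into bounds for the area $|D|$.

Such bounds were developed for conductors in \cite{KSS,AR,ARS}, for elastic bodies in \cite{Ik,AMR}, and for thin plates in \cite{MRV07}. For the Reissner--Mindlin model, which allows for transverse shear, they are due to Morassi, Rosset and Vessella \cite{MRV18}; cavities and rigid inclusions were treated later in \cite{MR}. The main theorem of \cite{MRV18} concerns an inclusion which is either stiffer or softer than the plate, and which is \emph{fat}, in the sense that half of its area lies farther than a given distance from its boundary. It states that
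\begin{equation}\label{eq:intro}
 C_1\frac{|W-W_0|}{W_0}\le |D|\le C_2\frac{|W-W_0|}{W_0}.
\end{equation}
Our purpose is to give a simpler proof of this theorem.

We keep the general scheme of \cite{AR,ARS,MRV18}. The variational principle shows that $|W-W_0|$ is comparable to the energy stored in $D$ by the sound plate. The lower bound in \eqref{eq:intro} then follows from interior regularity. The difficulty lies in the upper bound, which requires that every interior disk of a given radius carry a definite fraction of the total energy. This \emph{Lipschitz propagation of smallness} has a boundary part and an interior part, and we replace the proofs of both.

At the boundary, one has to exclude that almost all the energy lies in a thin layer. In \cite{MRV18} this is done through the $L^2$ norm of the solution. That argument uses Rellich estimates on Lipschitz domains, the extension by duality of the Dirichlet-to-Neumann map to an operator from $L^2$ to $H^{-1}$, an interpolated trace inequality, and a comparison between normalizations of the solution on different domains. We observe instead that a function in $H^1(\partial\Omega)$, extended as a constant along vertical segments in local coordinates, has $H^1$ norm $O(\sqrt t)$ in the layer of width $t$. Inserting this extension in the weak formulation gives the required estimate at once (Proposition \ref{prop:layer}).

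In the interior, one needs a three spheres inequality. The one in \cite{MRV18} is deduced, by Korn, Poincar\'e and Caccioppoli inequalities, from an inequality for the displacements proved in \cite{MRV17}. The latter rests on $H^2$ regularity and on the Carleman method of Lin, Nakamura and Wang \cite{LNW}. We write the plate equations as first order inequalities for $\partial$ and $\db$, and apply the classical weighted $L^2$ identity for $\db$, familiar from the work of Carleman and H\"ormander. The idea of a first order reduction comes from the Lam\'e system: see Lin and Wang \cite{LW}, Escauriaza \cite{Es} and Davey, Lin and Wang \cite{DLW} in the plane, and Eller \cite{El} and Yu \cite{Yu} for the successive use of two first order Carleman estimates. The point here is that the shear strain fits into the same system. This system also yields the regularity needed for the lower bound.

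Section 2 fixes the notation and lists the classical facts that we use without proof. Section 3 states the result, Theorem \ref{theo:main}. In Section 4 we prove the three spheres inequality and state the propagation of smallness, Theorem \ref{theo:LPS}. The two theorems are proved in Sections 5 and 6, respectively.

\section{Notation}

We write $B_r(x)$ for the open disk of center $x$ and radius $r$, and $B_r=B_r(0)$. For $G\subset\R^2$ and $t>0$ we put
\[
 G_t=\{x\in G\mid \dist(x,\partial G)>t\}.
\]
The symmetric part of a matrix $A$ is $\widehat A$, and that of $\nabla\psi=(\partial_j\psi_i)_{ij}$ is $\widehat\nabla\psi$. The divergence of a matrix is taken row by row. We identify a vector $\psi$ with $\psi_1+i\psi_2$ and set $\partial=\frac12(\partial_1-i\partial_2)$, $\db=\frac12(\partial_1+i\partial_2)$. Thus
\[
 2\partial\psi=\dv\psi+i\curl\psi,\qquad \curl\psi=\partial_1\psi_2-\partial_2\psi_1 .
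\]

\begin{definition}\label{def:lip}
A bounded domain $\Omega$ is of \emph{Lipschitz class with constants $\rho_0,M_0$} if each point of $\partial\Omega$ is the origin of Cartesian coordinates in which, within the rectangle $\{|x_1|<\rho_0,\ |x_2|<M_0\rho_0\}$, the domain is given by $x_2>Z(x_1)$. Here $Z(0)=0$ and $Z$ has Lipschitz constant at most $M_0$.
\end{definition}

As in \cite{MRV18}, norms are computed after lengths have been divided by $\rho_0$. The space $H^1(\partial\Omega)$ is defined by means of arc length, and $H^{-s}(\partial\Omega)$ is the dual of $H^s(\partial\Omega)$.

Besides the Sobolev embeddings on disks, we use the following facts. In (A) and (B), $\Omega$ is of Lipschitz class with constants $1,M_0$, it has diameter at most $M_1$, and the constants depend only on $M_0$ and $M_1$.

\begin{itemize}
\item[(A)] \emph{The trace, Poincar\'e and Korn inequalities.} For $v\in H^1(\Omega)$ with mean $v_\Omega$, and for $\psi\in H^1(\Omega,\R^2)$,
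\begin{gather*}
 \|v\|_{H^{1/2}(\partial\Omega)}\le C\|v\|_{H^1(\Omega)},\qquad
 \|v-v_\Omega\|_{L^2(\Omega)}\le C\|\nabla v\|_{L^2(\Omega)},\\
 \min_{\kappa\in\R}\|\nabla\psi-\kappa J\|_{L^2(\Omega)}\le C\|\widehat\nabla\psi\|_{L^2(\Omega)},\qquad
 J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\end{gather*}
For the constants in the last two, see \cite{DRS} or \cite[Propositions 4.1 and 4.2]{MRV17}.

\item[(B)] There is $t_0>0$ such that $\Omega_t$ is connected for $0<t\le t_0$; see \cite[Proposition 5.5]{ARRV}.

\item[(C)] \emph{The Calder\'on--Zygmund estimate.} Let $G'\subset\subset G$ be concentric disks and $1<p<\infty$. If $f,\db f\in L^p(G)$, then
\[
 \|f\|_{W^{1,p}(G')}\le C\big(\|f\|_{L^p(G)}+\|\db f\|_{L^p(G)}\big),
\]
with $C$ depending on $p$ and the radii. The same holds with $\partial$ in place of $\db$. This is the $L^p$ boundedness of the Beurling transform \cite[Chapter 4]{AIM}, applied after a cut-off.
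\end{itemize}

\section{The inverse problem}

The plate has thickness $h$. Its mid-surface $\Omega$ is a domain of Lipschitz class with constants $\rho_0,M_0$, such that
\begin{equation}\label{eq:domain}
 \diam\Omega\le M_1\rho_0,\qquad B_{s_0\rho_0}(x_0)\subset\Omega\ \text{ for some }x_0.
\end{equation}
The Lam\'e moduli of the sound plate satisfy
\begin{equation}\label{eq:lame}
 \mu\ge\alpha_0>0,\qquad 2\mu+3\lambda\ge\gamma_0>0,\qquad
 \|\lambda\|_{C^{0,1}(\overline\Omega)}+\|\mu\|_{C^{0,1}(\overline\Omega)}\le\alpha_1 .
\end{equation}
Its shearing stiffness is $S=h\mu$ and its bending tensor is
\[
 \PP A=B\big[(1-\nu)\widehat A+\nu(\tr A)I_2\big]=2a\widehat A+(B-2a)(\tr A)I_2,
\]
where
\[
 \nu=\frac{\lambda}{2(\mu+\lambda)},\qquad
 B=\frac{h^3\mu(\mu+\lambda)}{3(2\mu+\lambda)},\qquad a=\frac{h^3\mu}{12}.
\]
By \eqref{eq:lame}, the functions $S$, $a$ and $B-a=a(2\mu+3\lambda)/(2\mu+\lambda)$ are Lipschitz and lie between positive constants. In particular
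\[
 \PP A\cdot A=2a\big|\widehat A-\tfrac12(\tr A)I_2\big|^2+(B-a)(\tr A)^2
\]
is comparable to $|\widehat A|^2$.

The inclusion is a measurable set $D\subset\Omega$. Its shearing and bending tensors $\widetilde S$, $\widetilde\PP$ are bounded, measurable and possibly anisotropic, with $\widetilde S_{ij}=\widetilde S_{ji}$ and $\widetilde P_{ijkl}=\widetilde P_{jikl}=\widetilde P_{ijlk}=\widetilde P_{klij}$. We assume that, for some $\eta>0$, one of the following holds a.e.\ in the sense of quadratic forms:
\begin{align}
 (1+\eta)S\le\widetilde S\le\delta S,\quad (1+\eta)\PP\le\widetilde\PP\le\delta\PP,
 &\qquad \delta>1;\label{eq:stiff}\\
 \delta S\le\widetilde S\le(1-\eta)S,\quad \delta\PP\le\widetilde\PP\le(1-\eta)\PP,
 &\qquad 0<\delta<1.\label{eq:soft}
\end{align}

The load consists of a transverse force $\overline Q\in H^{-1/2}(\partial\Omega)$ and a couple $\overline M\in H^{-1/2}(\partial\Omega,\R^2)$, not both zero, with
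\begin{equation}\label{eq:compat}
 \int_{\partial\Omega}\overline Q=0,\qquad \int_{\partial\Omega}(\overline Qx-\overline M)=0.
\end{equation}
Its oscillation is measured by
\[
 \FF=\frac{\Lambda_{1/2}}{\Lambda_1},\qquad\text{where}\quad
 \Lambda_s=\|\overline M\|_{H^{-s}(\partial\Omega)}+\rho_0\|\overline Q\|_{H^{-s}(\partial\Omega)}.
\]

For $U=(\psi,v)\in H^1(\Omega,\R^2)\times H^1(\Omega)$, the work of the load and the energy density are
\[
 L(U)=\int_{\partial\Omega}\overline Qv+\overline M\cdot\psi,\qquad
 q(U)=\PP\nabla\psi\cdot\nabla\psi+S(\psi+\nabla v)\cdot(\psi+\nabla v).
\]
We define $\widetilde q(U)$ in the same way from $\widetilde\PP$ and $\widetilde S$. The equilibrium $U_0=(\varphi_0,w_0)$ of the sound plate is the pair with zero mean such that
\begin{equation}\label{eq:weak}
 \int_\Omega\PP\nabla\varphi_0\cdot\nabla\psi+S(\varphi_0+\nabla w_0)\cdot(\psi+\nabla v)=L(U)
 \quad\text{for all }U=(\psi,v).
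\end{equation}
The equilibrium $U_D$ of the defective plate solves the same problem with $\PP,S$ replaced by $\widetilde\PP,\widetilde S$ on $D$. (Solvability is recalled after Lemma \ref{lem:korn}.) The two measured works are $W_0=L(U_0)$ and $W=L(U_D)$. By the \emph{data} we mean $M_0$, $M_1$, $s_0$, $\rho_0/h$, $\alpha_0$, $\alpha_1$, $\gamma_0$.

\begin{theo}[Morassi, Rosset and Vessella \cite{MRV18}]\label{theo:main}
In the above setting, suppose that for some $d_0,h_1>0$
\[
 \dist(D,\partial\Omega)\ge d_0\rho_0,\qquad |D_{h_1\rho_0}|\ge\tfrac12|D|.
\]
In the case \eqref{eq:stiff},
\begin{equation}\label{eq:main+}
 \frac{1}{\delta-1}\,C_1\rho_0^2\,\frac{W_0-W}{W_0}\le|D|\le\frac\delta\eta\,C_2\rho_0^2\,\frac{W_0-W}{W_0},
\end{equation}
and in the case \eqref{eq:soft},
\begin{equation}\label{eq:main-}
 \frac{\delta}{1-\delta}\,C_1\rho_0^2\,\frac{W-W_0}{W_0}\le|D|\le\frac1\eta\,C_2\rho_0^2\,\frac{W-W_0}{W_0}.
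\end{equation}
Here $C_1>0$ depends only on the data and $d_0$, and $C_2>0$ depends only on the data, $h_1$ and $\FF$.
\end{theo}

\begin{rem}
In \cite{MRV18} the sets $\Omega_t$ are also assumed to be of Lipschitz class for small $t$. We do not need this. As in that paper, the lower bounds do not use fatness and the upper bounds do not use $d_0$. Moreover, our proof of the upper bounds never differentiates $\lambda$, which for that purpose may be merely bounded and measurable.
\end{rem}

Divide $x$, $h$, the transverse displacements, the shearing tensors and $\overline Q$ by $\rho_0$, the couple $\overline M$ by $\rho_0^2$, and the bending tensors by $\rho_0^3$. This preserves the problem, $\FF$ and $W/W_0$, and divides $|D|$ by $\rho_0^2$. \emph{From now on we therefore take $\rho_0=1$.} Unless otherwise stated, $C$ denotes positive constants depending only on the data.

We shall need the generalized Korn inequality of \cite{MRV17}, for which we include a brief proof.

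\begin{lem}\label{lem:korn}
Let $G$ be $\Omega$ or a disk contained in $\Omega$. For every $U=(\psi,v)$,
\[
 \int_G|\nabla\psi|^2+|\psi+\nabla v|^2\le C\int_Gq(U),
\]
where in the case of a disk $C$ also depends on the radius.
\end{lem}

\begin{proof}
All norms are those of $L^2(G)$. By (A), there is $\kappa\in\R$ with $\|\nabla\psi-\kappa J\|\le C\|\widehat\nabla\psi\|$. Choose $\zeta\in C_0^\infty(G)$ with $\int\zeta=1$ and $\|\zeta\|+\|\nabla\zeta\|\le C$. The field $\xi=\psi+\nabla v$ has the same curl as $\psi$, so
\[
 2\kappa=\int_G\zeta\,(2\kappa-\curl\psi)+\int_G(\xi_1\partial_2\zeta-\xi_2\partial_1\zeta).
\]
Hence $|\kappa|$, and with it $\|\nabla\psi\|$, is at most $C(\|\widehat\nabla\psi\|+\|\xi\|)$. Finally, $|\widehat\nabla\psi|^2+|\xi|^2\le Cq(U)$.
\end{proof}

Applying the Poincar\'e inequality first to $\psi$ and then to $v$, we get
\begin{equation}\label{eq:coercive}
 \|U\|_{H^1(\Omega)}^2\le C\int_\Omega q(U)\qquad\text{whenever }\int_\Omega U=0.
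\end{equation}
By \eqref{eq:compat}, $L$ vanishes on the pairs $(b,c-b\cdot x)$, $b\in\R^2$, $c\in\R$, which have zero energy. Thus the Lax--Milgram theorem provides $U_0$ and $U_D$, and $W_0=\int_\Omega q(U_0)>0$.

\section{Unique continuation estimates}

We measure the deformation of the sound plate by
\[
 g=\varphi_0+\nabla w_0,\qquad V=\big(|\nabla\varphi_0|^2+|g|^2\big)^{1/2},\qquad N(G)=\|V\|_{L^2(G)}.
\]
Since $q(U_0)\le CV^2$, Lemma \ref{lem:korn} gives
\begin{equation}\label{eq:NW}
 C^{-1}W_0\le N(\Omega)^2\le CW_0 .
\end{equation}

\begin{lem}[First order system]\label{lem:system}
Let $u=B\dv\varphi_0+ia\curl\varphi_0$. The distributions $\db u$ and $\partial g$ belong to $L^2(\Omega)$, and a.e.\ in $\Omega$
\begin{equation}\label{eq:system}
 |\partial\varphi_0|\le C|u|,\qquad |u|+|\db u|+|\partial g|\le CV.
\end{equation}
\end{lem}

\begin{proof}
The bounds on $u$ and $\partial\varphi_0$ follow from the definition of $u$, which can be written as
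\begin{equation}\label{eq:dphi}
 2\partial\varphi_0=B^{-1}\operatorname{Re}u+ia^{-1}\operatorname{Im}u .
\end{equation}
By \eqref{eq:weak}, $\dv(Sg)=0$ and $\dv(\PP\nabla\varphi_0)=Sg$. The first equation and the identity $\curl g=\curl\varphi_0$ give
\[
 2\partial g=-S^{-1}\nabla S\cdot g+i\curl\varphi_0 .
\]
To use the second, write
\[
 \PP\nabla\varphi_0=(B\dv\varphi_0)I_2+(a\curl\varphi_0)J+2aT,\qquad
 T=(\nabla\varphi_0)^T-(\dv\varphi_0)I_2 .
\]
The first two terms together have divergence $2\db u$. The matrix $T$ is in $L^2$ and has zero divergence, and $a$ is Lipschitz, so $\dv(aT)=T\nabla a$. Therefore
\[
 2\db u=Sg-2T\nabla a.\qedhere
\]
\end{proof}

For $r>0$ and $t\ge1$, consider the annulus $A_r=\{r/2<|x|<5r\}$, the weight $\Phi(x)=tr/|x|$, and the norm $\|f\|_\Phi=\|e^\Phi f\|_{L^2(A_r)}$.

\begin{lem}[Carleman estimate]\label{lem:carleman}
If $f\in L^2$ has compact support in $A_r$ and $\db f\in L^2$, then
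\begin{equation}\label{eq:carleman}
 \frac{\sqrt t}{r}\,\|f\|_\Phi+\frac1{\sqrt t}\,\|\nabla f\|_\Phi\le C\|\db f\|_\Phi ,
\end{equation}
with $C$ an absolute constant. The same holds with $\partial$ in place of $\db$.
\end{lem}

\begin{proof}
By mollification we may take $f$ smooth. The formal adjoint of $\db$ for the weighted norm is $\db^*=-(\partial+2\partial\Phi)$, and $\db^*\db-\db\db^*=\frac12\Delta\Phi$. Hence
\[
 \|\db f\|_\Phi^2=\|\partial f+2(\partial\Phi)f\|_\Phi^2+\frac12\int(\Delta\Phi)|f|^2e^{2\Phi}.
\]
On $A_r$ we have $\Delta\Phi=tr/|x|^3\ge t/(125r^2)$, which bounds the first term in \eqref{eq:carleman}. Also $|2\partial\Phi|\le4t/r$, so
\[
 \|\partial f\|_\Phi\le\|\db f\|_\Phi+\frac{4t}r\|f\|_\Phi\le C\sqrt t\,\|\db f\|_\Phi .
\]
Since $|\nabla f|^2=2|\partial f|^2+2|\db f|^2$, this bounds the second term. For the last assertion, replace $f$ by $\bar f$.
\end{proof}

\begin{theo}[Three spheres inequality]\label{theo:three}
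There is $r_0>0$, depending only on the data, such that for $0<r\le r_0$ and $x\in\Omega_{5r}$
\begin{equation}\label{eq:three}
 N(B_{2r}(x))\le C\,N(B_r(x))^{1/11}N(B_{5r}(x))^{10/11}.
\end{equation}
\end{theo}

\begin{proof}
Take $x=0$ and write $N_k=N(B_{kr})$. Let $\varphi$ be $\varphi_0$ minus its mean over $B_r$. By the Poincar\'e inequality, $\|\varphi\|_{L^2(B_{kr})}\le CrN_k$ for $k=1,5$. Choose $\chi\in C_0^\infty(A_r)$ equal to $1$ on $B_{4r}\setminus B_r$, with $|\nabla\chi|\le C/r$. On the inner and outer parts of the support of $\nabla\chi$ we have $\Phi\le2t$ and $\Phi\le t/4$, respectively. So the errors due to the cut-off are controlled by
\[
 R:=\big\|\,|\nabla\chi|\,(|\varphi|+rV)\big\|_\Phi\le C\big(e^{2t}N_1+e^{t/4}N_5\big).
\]
We use the gradient term of \eqref{eq:carleman} for $\chi\varphi$, and the other term for $\chi u$ and $\chi g$. By \eqref{eq:system},
\begin{gather*}
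 \|\chi\nabla\varphi\|_\Phi\le C\sqrt t\,\|\partial(\chi\varphi)\|_\Phi+R\le C\sqrt t\,\big(\|\chi u\|_\Phi+R\big),\\
 \sqrt t\,\big(\|\chi u\|_\Phi+\|\chi g\|_\Phi\big)\le Cr\big(\|\db(\chi u)\|_\Phi+\|\partial(\chi g)\|_\Phi\big)
 \le Cr\|\chi V\|_\Phi+CR .
\end{gather*}
The factor $\sqrt t$ lost in the first line is recovered in the second, and we obtain
\[
 \|\chi V\|_\Phi\le C_*r\|\chi V\|_\Phi+C\sqrt t\,R,
\]
with $C_*$ depending only on the data. For $r\le r_0=1/(2C_*)$ the first term on the right is absorbed. Since $\chi=1$ and $\Phi\ge t/2$ on $B_{2r}\setminus B_r$,
\[
 N_2\le N_1+C\sqrt t\,\big(e^{3t/2}N_1+e^{-t/4}N_5\big)\le C\big(e^{2t}N_1+e^{-t/5}N_5\big)
\]
for all $t\ge1$. The final bound for $N_2$ also holds for $0\le t\le1$, because $N_2\le N_5$. Choose $t$ so that $e^{11t/5}=N_5/N_1$, or let $t\to\infty$ if $N_1=0$.
\end{proof}

The global form of this estimate is the following theorem, which we prove in Section \ref{sec:LPS}.

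\begin{theo}[Lipschitz propagation of smallness]\label{theo:LPS}
There is $r_1>0$, depending only on the data and $\FF$, such that for $0<r\le r_1$ and $x\in\Omega_{5r}$
\begin{equation}\label{eq:LPS}
 \int_{B_r(x)}q(U_0)\ge c_rW_0,
\end{equation}
where $c_r>0$ depends only on the data, $\FF$ and $r$.
\end{theo}

\section{Proof of Theorem \ref{theo:main}}

Let $I=\int_Dq(U_0)$. The comparison of $I$ with the difference of the works is standard; see \cite{KSS,Ik,ARS}.

\begin{lem}[Energy lemma]\label{lem:energy}
If $kq\le\widetilde q-q\le Kq$ on $D$, with $k>-1$, then
\[
 \frac k{1+k}\,I\le W_0-W\le KI .
\]
\end{lem}

\begin{proof}
By the variational principle, $W$ is the maximum over $U$ of $2L(U)-\int_\Omega q(U)-\int_D(\widetilde q-q)(U)$. By \eqref{eq:weak}, $2L(U)-\int_\Omega q(U)=W_0-\int_\Omega q(U-U_0)$. Therefore
\[
 W_0-W=\min_U\left\{\int_\Omega q(U-U_0)+\int_D(\widetilde q-q)(U)\right\}.
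\]
The choice $U=U_0$ gives the upper bound. For the lower bound, integrate over $D$ the pointwise inequality
\[
 q(U-U_0)+kq(U)=\frac k{1+k}\,q(U_0)+(1+k)\,q\Big(U-\frac{U_0}{1+k}\Big)\ge\frac k{1+k}\,q(U_0).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
In the case \eqref{eq:stiff} take $k=\eta$, $K=\delta-1$, and note that $1+\eta\le\delta$. In the case \eqref{eq:soft} take $k=\delta-1$, $K=-\eta$. Lemma \ref{lem:energy} gives, respectively,
\[
 \frac\eta\delta\,I\le W_0-W\le(\delta-1)I,\qquad \eta I\le W-W_0\le\frac{1-\delta}\delta\,I .
\]
Both \eqref{eq:main+} and \eqref{eq:main-} thus reduce to
\begin{equation}\label{eq:goal}
 C_1I\le|D|\,W_0\le C_2I .
\end{equation}

\emph{Lower bound.} Here the constants also depend on $d_0$ and on the radii involved. Let $G'\subset\subset G$ be concentric disks in $\Omega$, and suppose that $V\in L^p(G)$, with $p=2$ or $p=4$. By \eqref{eq:system} and (C), $u$ and $g$ are bounded in $W^{1,p}$ on an intermediate disk by $C\|V\|_{L^p(G)}$. So is $\partial\varphi_0$, by \eqref{eq:dphi}. Applying (C) to $f=\partial_j\varphi_0$, for which $\partial f=\partial_j(\partial\varphi_0)$, we get
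\[
 \|(\nabla\varphi_0,g)\|_{W^{1,p}(G')}\le C\|V\|_{L^p(G)} .
\]
The embeddings $W^{1,4}\subset L^\infty$ and $W^{1,2}\subset L^4$ now give, for $x\in D$,
\[
 \|V\|_{L^\infty(B_{d_0/4}(x))}\le C\|V\|_{L^4(B_{d_0/2}(x))}\le CN(\Omega).
\]
By \eqref{eq:NW}, $q(U_0)\le CW_0$ a.e.\ in $D$. This proves the first inequality in \eqref{eq:goal}.

\emph{Upper bound.} Let $r=\min\{r_1,h_1/5\}$. Every $x\in D_{h_1}$ belongs to $\Omega_{5r}$ and satisfies $B_r(x)\subset D$. By fatness, \eqref{eq:LPS} and Fubini's theorem,
\[
 \tfrac12\,c_r|D|\,W_0\le\int_{D_{h_1}}\Big(\int_{B_r(x)}q(U_0)\Big)dx\le\pi r^2I .
\]
This is the second inequality in \eqref{eq:goal}.
\end{proof}

\section{Proof of Theorem \ref{theo:LPS}}\label{sec:LPS}

The ratio $\FF$ enters only through the next statement.

\begin{prop}\label{prop:layer}
There is $C_0>0$, depending only on the data, such that
\[
 N(\Omega)\le C_0\FF\,N(\Omega_t)\qquad\text{for }0<t\le(C_0\FF)^{-2}.
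\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{theo:LPS}]
We use the usual chain of disks. Let $r_1=\frac15\min\{r_0,t_0,(C_0\FF)^{-2}\}$, with $t_0$ as in (B), and put $m(y)=N(B_r(y))/N(\Omega)\le1$. If $y,y'\in\Omega_{5r}$ and $|y-y'|\le r$, then $B_r(y')\subset B_{2r}(y)$, and \eqref{eq:three} gives
\begin{equation}\label{eq:step}
 m(y')\le C\,m(y)^{1/11},
\end{equation}
where we may assume $C\ge1$.

Let $X$ be a maximal subset of $\Omega_{5r}$ which contains $x$ and whose points are at least $r/2$ apart. It has at most $n=\lceil16M_1^2/r^2\rceil$ points. The disks $B_{r/2}(y)$, $y\in X$, cover the connected set $\Omega_{5r}$. Hence each $y\in X$ can be reached from $x$ by at most $n$ steps in $X$ of length less than $r$, and iterating \eqref{eq:step} yields $m(y)\le C^{11/10}m(x)^\theta$ with $\theta=11^{-n}$. By Proposition \ref{prop:layer},
\[
 (C_0\FF)^{-2}\le\frac{N(\Omega_{5r})^2}{N(\Omega)^2}\le\sum_{y\in X}m(y)^2\le Cn\,m(x)^{2\theta}.
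\]
Thus $N(B_r(x))^2\ge(Cn\FF^2)^{-1/\theta}N(\Omega)^2$. Lemma \ref{lem:korn} on $B_r(x)$ and \eqref{eq:NW} turn this into \eqref{eq:LPS}.
\end{proof}

The proposition rests on an elementary extension.

\begin{lem}\label{lem:extension}
Every $f\in H^1(\partial\Omega)$ is the trace of a function $F\in H^1(\Omega)$ such that
\begin{equation}\label{eq:extension}
 \int_{\Omega\setminus\Omega_t}|F|^2+|\nabla F|^2\le Ct\,\|f\|_{H^1(\partial\Omega)}^2\qquad\text{for every }t>0.
\end{equation}
In particular, taking $t=M_1$, we have $\|F\|_{H^1(\Omega)}\le C\|f\|_{H^1(\partial\Omega)}$.
\end{lem}

\begin{proof}
Let $s=\frac14\min\{1,M_0\}$. Cover $\partial\Omega$ by at most $C$ disks $B_s(P_j)$ with $P_j\in\partial\Omega$. Choose $\chi_j\in C_0^\infty(B_{2s}(P_j))$ with $|\chi_j|+|\nabla\chi_j|\le C$ and $\sum_j\chi_j=1$ on $\partial\Omega$. In the coordinates of Definition \ref{def:lip} at $P_j$, put
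\[
 f_j(x_1)=f(x_1,Z_j(x_1)),\qquad F_j(x)=\chi_j(x)f_j(x_1).
\]
Then $\|f_j\|_{H^1(-1,1)}\le C\|f\|_{H^1(\partial\Omega)}$, and $F=\sum_jF_j$ has trace $f$.

Let $x\in B_{2s}(P_j)\cap(\Omega\setminus\Omega_t)$. A boundary point nearest to $x$ lies in $B_{4s}(P_j)$, hence on the graph of $Z_j$. It follows that $0<x_2-Z_j(x_1)\le(1+M_0)t$. Integrating first in $x_2$, we find
\[
 \int_{\Omega\setminus\Omega_t}|F_j|^2+|\nabla F_j|^2\le Ct\int_{-1}^1|f_j|^2+|f_j'|^2 ,
\]
and we sum over $j$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:layer}]
Take a vector field and a scalar function on $\partial\Omega$, each of $H^1(\partial\Omega)$ norm at most $1$. Extend them componentwise by Lemma \ref{lem:extension} to a pair $U=(\psi,v)$. Insert $U$ in \eqref{eq:weak} and split the integral between $\Omega_t$ and $\Omega\setminus\Omega_t$:
\[
 L(U)\le C\int_\Omega V\,(|U|+|\nabla U|)\le C\big(N(\Omega_t)+\sqrt t\,N(\Omega)\big).
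\]
The supremum of the left side over all such boundary values is $\Lambda_1$.

On the other hand, the trace inequality and \eqref{eq:coercive} give $W_0=L(U_0)\le C\Lambda_{1/2}W_0^{1/2}$. By \eqref{eq:NW} we conclude that
\[
 N(\Omega)\le C\Lambda_{1/2}=C\FF\Lambda_1\le\tfrac12C_0\FF\big(N(\Omega_t)+\sqrt t\,N(\Omega)\big),
\]
with $C_0$ depending only on the data. When $C_0\FF\sqrt t\le1$, the last term is absorbed by the left side.
\end{proof}

\end{document}
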